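# A short variational proof of the Medina–Musso doubling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medina and Musso constructed sign-changing solutions of the Yamabe equation in $\mathbb R^n$ made of one positive bubble and two nearby rings of negative bubbles. These solutions have maximal rank when $n=3$. We give a short, self-contained proof of their theorem. It works in the energy space, treats all dimensions $n\ge3$ at once, and obtains the solution by maximizing a function of two variables.

## 1. Introduction

Let $n\ge3$ and put
$$m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad q=p+1,\qquad \gamma=\frac{n(n-2)}4.$$
We study
$$-\Delta u=\gamma|u|^{p-1}u,\qquad u\in\mathcal D^{1,2}(\mathbb R^n).\tag{1}$$
The bubbles $U_{\lambda,\xi}(y)=\big(2\lambda/(\lambda^2+|y-\xi|^2)\big)^m$ solve (1). We write $U=U_{1,0}$.

The *rank* of a solution $u$ (see [5, 12]) is the dimension of the span of the functions
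$$\partial_{y_j}u,\quad mu+y\cdot\nabla u,\quad y_i\partial_{y_j}u-y_j\partial_{y_i}u,\quad |y|^2\partial_{y_j}u-2y_j(mu+y\cdot\nabla u).\tag{2}$$
It is at most $(n+1)(n+2)/2$, and it is called *maximal* when equality holds.

For an integer $k\geq 2$, set
$$\sigma=k^{-\frac{n-3}{n-1}}\quad(n\ge4),\qquad \sigma=(\ln k)^{-1/2}\quad(n=3).$$

**Theorem.** *There are $\eta\in(0,1)$, $C$ and $k_0$, depending only on $n$, with the following property. For every $k\ge k_0$ there are $\ell,t\in(\eta,\eta^{-1})$ and a sign-changing solution*
$$u=U-\sum_{j=1}^k\big(U_{\lambda,\xi_j^+}+U_{\lambda,\xi_j^-}\big)+\varphi,\qquad \xi_j^\pm=R\big(\sqrt{1-\tau^2}\,e^{2\pi \mathrm i(j-1)/k},\pm\tau,0,\dots,0\big),$$
*of (1), where $\lambda^m=\ell\sigma^{n-1}/k$, $\tau=t\sigma$ and $\lambda^2+R^2=1$. The remainder satisfies*
$$\|\nabla\varphi\|_{L^2(\mathbb R^n)}^2\le C\sigma^{n+1},\qquad \lambda^m\|\varphi\|_{L^\infty(\mathbb R^n)}\to0\quad(k\to\infty).$$
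*The rank of $u$ is $4n-2$. In particular it is maximal when $n=3$.*

Written out, $\lambda=\ell^{2/(n-2)}k^{-2}$ and $\tau=tk^{-1+2/(n-1)}$ for $n\ge4$. For $n=3$, $\lambda=\ell^2(k\ln k)^{-2}$ and $\tau=t/\sqrt{\ln k}$. So the statement contains Theorem 1.1 of Medina and Musso [11] in full.

### Previous work

Ding [4] first proved that (1) has sign-changing solutions. Del Pino, Musso, Pacard and Pistoia [13] constructed solutions with one ring of bubbles. Medina, Musso and Wei [12] obtained maximal rank for $n=4$.

The proof in [11] uses inner–outer gluing, based on the weighted linear theory of [13]. Its main difficulty is that the force which determines $\tau$ is very small. To detect this force, the error and the inner and outer corrections are each split into symmetric and nonsymmetric parts, with separate pointwise estimates. The cases $n=3$, $n=4$ and $n\ge5$ need different estimates. The rank is computed for even $k$ in [11, Appendix B].

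Li and Sun [9] constructed a planar, conformally equivalent form of these solutions and a new staggered family, both of rank $4n-2$. They also use inner–outer gluing and a symmetric splitting. Liu and Sun [10] proved nondegeneracy for $n\ge4$, taking existence from [9, 11]. I know of no other proof of existence.

### What is new

The contribution is the proof. It needs no gluing system, no weighted sup norms, no symmetric splitting and no expansion of the reduced equations. It rests on three observations.

1. All error terms in the energy are controlled by the triangle inequality in the single space $L^{(n+1)/(n-1)}$ and one-bubble integrals (Lemma 3).
2. The Hessian can be inverted in $H^1$, uniformly in the number of bubbles, by a direct argument using harmonic replacement (Lemmas 4 and 5).
3. The resulting error bound has the *same* order as the term that determines $\tau$. This suffices, because the bound is uniform in $t=\tau/\sigma$, while that term diverges as $t\to0$ and as $t\to\infty$ (Section 5).

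The rank is found by a short geometric argument, valid for both parities of $k$. The finer pointwise estimates that appear inside the proof in [11] are not part of its theorem, and we do not reprove them.

The framework is the classical variational Lyapunov–Schmidt reduction [1, 14]. Using the number of bubbles as the parameter follows Wei and Yan [15]; see also [8] for one ring in an annulus. Duan, Musso and Wei [6] used a variational reduction in weighted sup norms for two rings in the prescribed curvature problem, for $n\ge5$. The one-bubble spectral gap is classical [2, 14]. For a fixed number of bubbles, coercivity by localization goes back to Bahri [1]; see also [7].

We use textbook facts about the sphere: the Sobolev inequality, stereographic projection, the spectrum of the Laplacian and the list of conformal vector fields. The only other input is standard elliptic regularity, including the Brezis–Kato theorem [3] in this form: *every weak solution $v\in H^1(\mathbb S^n)$ of $-\Delta v+\gamma v=\gamma|v|^{p-1}v$ is of class $C^2$.*

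**Conventions.** The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $n$. The integer $k$ is large, and $o(1)\to0$ as $k\to\infty$, uniformly in the other parameters. We write $\|\cdot\|_\alpha$ for the $L^\alpha$ norm. Note that $\sigma\to0$ and $k\sigma\to\infty$.

## 2. The setting

### The sphere

Let $A=1-\gamma^{-1}\Delta_{\mathbb S^n}$ and $\omega=|\mathbb S^n|$. Equip $H=H^1(\mathbb S^n)$ with the inner product $\langle v,w\rangle=\int vAw$ and its norm $\|\cdot\|$. Put
$$x(y)=\frac{(2y,\,|y|^2-1)}{1+|y|^2}\in\mathbb S^n,\qquad \hat v(y)=U(y)\,v(x(y)).$$
The map $v\mapsto\hat v$ sends $H$ onto $\mathcal D^{1,2}(\mathbb R^n)$ and preserves the $L^q$ norm. Moreover $\int|\nabla\hat v|^2=\gamma\|v\|^2$ and $-\Delta\hat v=\gamma U^p\,(Av)\circ x$. So (1) becomes $Av=|v|^{p-1}v$, the Euler–Lagrange equation of the $C^2$ functional
$$J(v)=\frac12\|v\|^2-\frac1q\int|v|^q.$$
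We regard $J'(v)$ as a vector in $H$ and $J''(v)$ as a self-adjoint operator.

For $P\in\mathbb S^n$, $0<\lambda<1$ and $R=\sqrt{1-\lambda^2}$, let
$$B_{\lambda,P}(x)=\Big(\frac{\lambda}{1-R\,P\cdot x}\Big)^m.$$
Identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}$. The identity
$$\frac{\lambda^2+|y-\xi|^2}{1+|y|^2}=\frac{1+\lambda^2+|\xi|^2}2-\xi\cdot x+\frac{1-\lambda^2-|\xi|^2}2\,x_{n+1}$$
shows that
$$\hat B_{\lambda,P}=U_{\lambda,RP}\ \text{ if }P_{n+1}=0,\qquad U_{1,z}=\hat B_{\lambda',P'}\ \text{ with }\ \frac1{\lambda'}=1+\frac{|z|^2}2\tag{3}$$
for $z\ne0$ and a suitable $P'$. By rotation invariance, every $B=B_{\lambda,P}$ solves $AB=B^p$. With $d=|x-P|$ and $\lambda\le\frac12$,
$$1-R\,P\cdot x=(1-R)+\tfrac R2d^2\asymp\lambda^2+d^2.\tag{4}$$

### The configuration

Let $G\subset O(n+1)$ be generated by the rotation through $2\pi/k$ in the $(x_1,x_2)$-plane, the reflections in $x_2$ and in $x_3$, and $O(n-2)$ acting on $(x_4,\dots,x_{n+1})$. This group fixes no nonzero vector. Let $H_G\subset H$ be the subspace of invariant functions. By invariance of $J$, the gradient $J'$ maps $H_G$ to itself.

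Let $1/k<\tau<1/2$ and $N=2k$. Let $P_1,\dots,P_N$ be the $G$-orbit of
$$P_1=(\sqrt{1-\tau^2},0,\tau,0,\dots,0).$$
These points are at least $2/k$ apart. Define
$$S(\tau)=\sum_{i=2}^N(1-P_1\cdot P_i)^{-m}.$$

**Lemma 1.** *For $1/k<\tau<1/2$ we have $S(\tau)\asymp k\sigma^{1-n}$ and*
$$c\tau-C\sigma^{n-1}\tau^{2-n}\le \frac{S'(\tau)}{S(\tau)}\le C\tau-c\sigma^{n-1}\tau^{2-n}.$$

*Proof.* Let $\theta_j=2\pi j/k$ for $-k/2<j\le k/2$. Separating the two rings gives $S=(1-\tau^2)^{-m}S_0+T$, where
$$S_0=\sum_{j\ne0}(1-\cos\theta_j)^{-m},\qquad T=\sum_j\delta_j^{-m},$$
$$\delta_j=1-\cos\theta_j+\tau^2(1+\cos\theta_j)\asymp\tau^2+j^2/k^2.$$
We have $S_0\asymp k^{n-2}\sum_{1\le j\le k/2}j^{2-n}\asymp k\sigma^{1-n}$ and $0\le T\le S_0+k^{n-2}\le CS_0$. This proves the first claim.

The derivative of $(1-\tau^2)^{-m}S_0$ is $\asymp\tau S_0$, and
$$-T'=2m\tau\sum_j(1+\cos\theta_j)\,\delta_j^{-n/2}\asymp k\tau^{2-n}.$$
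For the upper bound, compare the sum with $\tau^{-n}+k\int_{\mathbb R}(\tau^2+z^2)^{-n/2}dz$. For the lower bound, keep the terms with $|j|\le k\tau/2$. There are at least $k\tau/2$ of them, each $\asymp\tau^{-n}$. Dividing by $S$ finishes the proof. ∎

From now on $(\lambda,\tau)$ ranges over the open set
$$\Lambda=\{1/k<\tau<1/2,\ \ 1/4<\beta<2\},\qquad\text{where }\beta:=\lambda^mS(\tau).$$
**All estimates below are uniform on $\Lambda$.** By Lemma 1,
$$N\lambda^m\asymp N/S\asymp\sigma^{n-1},\qquad \lambda\le Ck^{-2}.\tag{5}$$
Put
$$B_i=B_{\lambda,P_i},\qquad V=\sum_{i=1}^NB_i,\qquad W=1-V\in H_G,\qquad b=\max_{1\le i\le N}B_i,\qquad r=V-b.$$
By (3), $\hat W$ is the approximate solution in the Theorem.

**Lemma 2.** *Let $c_0=\int_{\mathbb S^n}(1-x_1)^{-m}$.*

(a) *$0\le r\le C$.*

(b) *For $0<\alpha<\frac n{n-2}$, we have $\int B_i^\alpha+\int B_i^{q-\alpha}\le C_\alpha\lambda^{m\alpha}$.*

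(c) *The numbers $\Phi=\langle1,B_i\rangle=\int B_i=\int B_i^p$ and $I=\sum_{j\ne i}\langle B_i,B_j\rangle$ do not depend on $i$, and*
$$\Phi=c_0\lambda^m\big(1+O(k^{-2})\big),\qquad I=c_0\lambda^{2m}S\,\big(1+O(k^{-2})\big).$$

*Proof.* (a) Suppose, by symmetry, that $P_1$ is a point of the orbit nearest to $x$. Then $|x-P_j|\ge\frac12|P_1-P_j|$ for all $j$. By (4), $r(x)=\sum_{j\ge2}B_j(x)\le C\lambda^mS\le C$.

(b) By (4), $B_i^\alpha\le C_\alpha\lambda^{m\alpha}d^{-2m\alpha}$, which is integrable because $2m\alpha<n$. Rescaling gives
$$\int B_i^{q-\alpha}\le C_\alpha\lambda^{m\alpha}\int_{\mathbb R^n}(1+|z|^2)^{m\alpha-n}dz,$$
and this integral converges for the same reason.

(c) Independence of $i$ follows from symmetry. By (4),
$$0\le(d^2/2)^{-m}-R^m(1-R\,P\cdot x)^{-m}\le Cd^{2-n}\min(1,\lambda^2/d^2)\le C\lambda d^{1-n}.$$
Integrating gives $\int B_{\lambda,P}=c_0\lambda^m(1+O(\lambda))$ for all $\lambda\le\frac12$. This proves the formula for $\Phi$.

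A translation and a dilation of $\mathbb R^n$ take the pair $\hat B_1,\hat B_j$ to $U,U_{1,z}$, with $z=R(P_j-P_1)/\lambda$. So (3) gives $\langle B_1,B_j\rangle=\int B_{\lambda',P'}$, where
$$\lambda'=\frac{\lambda^2}{\lambda^2+R^2(1-P_1\cdot P_j)}=\frac{\lambda^2}{1-P_1\cdot P_j}\big(1+O(k^{-2})\big)=O(k^{-2}).$$
Here we used $1-P_1\cdot P_j\ge2k^{-2}$ and (5). Apply the expansion above to $\lambda'$ and sum over $j$. ∎

## 3. The energy of the approximate solution

**Lemma 3.** *We have $\|J'(W)\|^2\le C\sigma^{n+1}$ and*
$$J(W)=\frac{(N+1)\omega}n+\frac{c_0N}{2S(\tau)}\,\beta(2-\beta)+O(\sigma^{n+1}).$$

*Proof.* Let $s=\frac{n+1}{n-1}$ and $q'=q/p$. Then
$$1<\frac2{q'}<s<\frac n{n-2}<p,\qquad s\le2,\qquad (N\lambda^m)^s\asymp\sigma^{n+1}.$$
Define
$$E=AW-|W|^{p-1}W=1-\sum_iB_i^p-|1-V|^{p-1}(1-V),$$
$$\mathcal R=|1-V|^q-1+qV-\sum_i\big(B_i^q+qB_i^p(V-B_i-1)\big).$$
We claim that, pointwise,
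$$|E|\le C(V^{s/2}+b^{p-s/2}),\qquad|\mathcal R|\le C(V^s+b^{q-s}).\tag{6}$$

Where $b\le1$, we have $V\le C$, and both sums over $i$ are $O(V^p)$. Taylor's formula at $V=0$ gives $|E|\le CV$ and $|\mathcal R|\le C(V^2+V^p)$. This implies (6).

Where $b>1$, write $V-1=b+(r-1)$, with $|r-1|\le C$. Taylor's formula at $b$ gives
$$|V-1|^{p-1}(V-1)=b^p+O(b^{p-1}),\qquad|V-1|^q=b^q+qb^p(r-1)+O(b^{p-1}).$$
The explicit terms cancel the summand of the largest bubble. The other summands total $O(1)$ in $E$ and $O(V)$ in $\mathcal R$, since $r\le C$. Hence $|E|\le Cb^{p-1}$ and $|\mathcal R|\le C(b^{q-2}+V)$. This again implies (6).

By the triangle inequality in $L^s$ and Lemma 2(b),
$$\int V^s\le(N\|B_1\|_s)^s\le C(N\lambda^m)^s,\qquad\int b^{q-s}\le CN\lambda^{ms},$$
$$\|b^{p-s/2}\|_{q'}^2\le\Big(N\int B_1^{q-sq'/2}\Big)^{2/q'}\le CN^{2/q'}\lambda^{ms}.$$
All three quantities are $O(\sigma^{n+1})$. Also $\|V^{s/2}\|_{q'}^2\le C\int V^s$, because $q'<2$. Thus $\int|\mathcal R|\le C\sigma^{n+1}$, and by the Sobolev inequality $\|J'(W)\|^2\le C\|E\|_{q'}^2\le C\sigma^{n+1}$.

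Finally, $\|B_i\|^2=\int B_i^q=\omega$ and $\int B_i^pB_j=\langle B_i,B_j\rangle$. Therefore
$$\|W\|^2=(N+1)\omega-2N\Phi+NI,\qquad\int|W|^q=(N+1)\omega-2qN\Phi+qNI+\int\mathcal R.$$
So $J(W)=(N+1)\omega/n+N(\Phi-I/2)+O(\sigma^{n+1})$. Now use Lemma 2(c), (5) and $k^{-2}\le\sigma^2$. ∎

## 4. The Hessian

### One bubble

Put $B_0=1$, and let $[v]_i^2=\int B_i^{p-1}v^2$ for $0\le i\le N$. By a translation and a dilation of $\mathbb R^n$, the eigenvalue problem $Av=\nu B_i^{p-1}v$ is equivalent to $Av=\nu v$. Its eigenvalues are therefore $1+j(j+n-1)/\gamma$, $j\geq0$. The first three are
$$1<p<\mu:=1+2(n+1)/\gamma,$$
and the first two have multiplicities $1$ and $n+1$. Let $\mathcal E_i$ be the sum of the first two eigenspaces. Then
$$[v]_i\le\|v\|\quad(v\in H),\qquad[v]_i\le\mu^{-1/2}\|v\|\quad(v\perp\mathcal E_i).\tag{7}$$
Since $\mathcal E_i$ is spanned by eigenfunctions, the orthogonal projection onto $\mathcal E_i^\perp$ is also orthogonal for $[\cdot]_i$. Note that $\mathcal E_0=\operatorname{span}\{1,x_1,\dots,x_{n+1}\}$.

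### Many bubbles

The next lemma shows that (7) survives superposition, with asymptotically the same constants.

**Lemma 4.** *For every $\phi\in H$,*
$$\int|W|^{p-1}\phi^2\le(1+o(1))\|\phi\|^2.$$
*If $\phi\perp\mathcal E_i$ for all $0\le i\le N$, the factor $1+o(1)$ can be replaced by $\mu^{-1}+o(1)$.*

*Proof.* Let $\|\phi\|=1$. The caps $D_i=\{x\in\mathbb S^n:|x-P_i|<1/k\}$, $1\le i\le N$, are disjoint. Let $\psi_i$ be the orthogonal projection of $\phi$ onto $H_0^1(D_i)\subset H$, and let $\psi_0=\phi-\sum_{i\ge1}\psi_i$. Then $\sum_{i\ge0}\|\psi_i\|^2=1$, and $A\psi_0=0$ in $D=\bigcup D_i$. We claim that
$$\sum_{i=0}^N[\phi-\psi_i]_i^2=o(1).\tag{8}$$
Since $|D|\le Ck^{1-n}$, the Hölder and Sobolev inequalities give
$$\int_Dv^2\le C|D|^{2/n}\|v\|^2\le Ck^{-4/3}\|v\|^2\qquad(v\in H).\tag{9}$$
This handles the term $i=0$, because $\phi-\psi_0$ vanishes outside $D$. Now let $i\ge1$ and $d=|x-P_i|$. By (4), $B_i^{p-1}\le C\lambda^2(\lambda+d)^{-4}$.

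*Outside $D_i$* we have $\phi-\psi_i=\phi$. The $L^{n/2}$ norm of $B_i^{p-1}$ on this set is at most $C\lambda^2k^2\le Ck^{-2}$. So these regions contribute $O(1/k)$ to (8) in total.

*Inside $D_i$* we have $\phi-\psi_i=\psi_0$ and $\Delta(\psi_0^2)=2|\nabla\psi_0|^2+2\gamma\psi_0^2\ge0$. Hence the means of $\psi_0^2$ over geodesic spheres about $P_i$ are nondecreasing in the radius. The function $B_i$ is radial and decreasing. Chebyshev's inequality for oppositely ordered functions gives
$$\int_{D_i}B_i^{p-1}\psi_0^2\le\Big(\frac1{|D_i|}\int_{D_i}B_i^{p-1}\Big)\int_{D_i}\psi_0^2.$$
Since $B_i^{p-1}\le C\lambda^{3/4}d^{-11/4}$ and $11/4<n$, the average in parentheses is at most $C\lambda^{3/4}k^{11/4}\le Ck^{5/4}$. By (9), the caps contribute $O(k^{5/4-4/3})=o(1)$ in total. This proves (8).

By (7), $[\phi]_i\le\|\psi_i\|+[\phi-\psi_i]_i$. If $\phi\perp\mathcal E_i$, project the identity $\phi=\psi_i+(\phi-\psi_i)$ onto $\mathcal E_i^\perp$ to get
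$$[\phi]_i\le\mu^{-1/2}\|\psi_i\|+[\phi-\psi_i]_i.$$
By (8) and the triangle inequality in $\ell^2$, the sum $\sum_{i\ge0}[\phi]_i^2$ is at most $1+o(1)$ in general. Under the orthogonality conditions it is at most $\mu^{-1}+o(1)$.

Finally, $|W|\le\max(1,b+r)$. So for each $\varepsilon>0$,
$$|W|^{p-1}\le(1+\varepsilon)\sum_{i=0}^NB_i^{p-1}+C_\varepsilon r^{p-1}.$$
By Lemma 2, $\|r^{p-1}\|_{n/2}^{n/2}=\int r^q\le C\int V=CN\Phi=o(1)$. Hence $\int r^{p-1}\phi^2=o(1)$. As $\varepsilon$ is arbitrary, the lemma follows. ∎

### Invertibility

Let $\partial_1=\lambda\partial_\lambda$ and $\partial_2=\lambda\partial_\tau$ be derivatives in the coordinates $(\lambda,\tau)$ on $\Lambda$, and put $Z_a=\partial_aW$.

The functions $U_{\lambda,\xi}$, $\lambda\partial_\lambda U_{\lambda,\xi}$ and the components of $\lambda\nabla_\xi U_{\lambda,\xi}$ are mutually orthogonal, by parity or because their eigenvalues ($1$ or $p$) differ. They are $O(U_{\lambda,\xi})$ pointwise. Their norms do not depend on $(\lambda,\xi)$, and the same is true of $\lambda^2$ times any second derivative of $U_{\lambda,\xi}$ in $(\lambda,\xi)$.

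Apply the chain rule with $\xi=RP_i$, noting that $P_i\perp\partial_\tau P_i$ and $|\partial_\tau P_i|\asymp1$. We find:

- $B_i,\partial_1B_i,\partial_2B_i$ are mutually orthogonal elements of $\mathcal E_i$ with norms $\asymp1$;
- each of these three functions $z_i$ satisfies $|z_i|\le CB_i$ and $|Az_i|\le CB_i^p$;
- $\|\partial_a\partial_{a'}B_i\|\le C$.

For such functions and $i\ne j$, we get $|\langle z_i,z_j\rangle|\le C\langle B_i,B_j\rangle$ and $|\langle z_i,1\rangle|\le C\Phi$. Since $N(I+\Phi)=o(1)$, summing gives
$$\|W\|^2\asymp\|Z_a\|^2\asymp N,\qquad\|\partial_aZ_{a'}\|\le CN.\tag{10}$$
It also shows that any two distinct members of $\{1,W,Z_1,Z_2\}$ have inner product $O(1)$. So these four vectors are *almost orthogonal*: after normalization, their Gram matrix tends to the identity.

Let $X=\{\phi\in H_G:\phi\perp Z_1,Z_2\}$, and let $\Pi:H_G\to X$ be the orthogonal projection.

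**Lemma 5.** *We have $\|J''(W)\|\le C$. The operator $L=\Pi J''(W)|_X$ is invertible, and $\|L^{-1}\|\le C$.*

*Proof.* Since $\langle J''(W)\phi,\phi\rangle=\|\phi\|^2-p\int|W|^{p-1}\phi^2$, the first claim follows from Lemma 4. Let $Y=\operatorname{span}\{1,W\}$. Then $X$ is the orthogonal sum of $X_+=X\cap Y^\perp$ and $X_-=\Pi Y$.

*Positivity on $X_+$.* Let $\phi\in X_+$. The vector $\int\phi\,x$ is fixed by $G$, so it vanishes. Hence $\phi\perp\mathcal E_0$. By invariance,
$$N\langle\phi,B_1\rangle=\langle\phi,V\rangle=0,\qquad N\langle\phi,\partial_aB_1\rangle=-\langle\phi,Z_a\rangle=0.$$
For $j\in\{2,4,\dots,n+1\}$, differentiate $B_{\lambda,P}$ at $P=P_1$ in the direction $e_j$. The result is a nonzero element of $\mathcal E_1$. It is odd in $x_j$, and so orthogonal to $\phi$. By parity, these $n-1$ functions complete $B_1,\partial_1B_1,\partial_2B_1$ to an orthogonal basis of $\mathcal E_1$.

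Thus $\phi\perp\mathcal E_1$, and by symmetry $\phi\perp\mathcal E_i$ for all $i$. Since $p<\mu$, Lemma 4 gives $\langle L\phi,\phi\rangle\ge c\|\phi\|^2$.

*Negativity on $X_-$.* Let $Q(v,w)=\langle v,w\rangle-\int|W|^{p-1}vw$. By Lemma 3 and the inequality $1-|1-V|^{p-1}\le pV$,
$$Q(W,w)=\langle J'(W),w\rangle=o(1)\|w\|,\qquad Q(1,1)\le p\int V=o(1).$$
By almost orthogonality, every $v\in Y$ satisfies $Q(v,v)\le o(1)\|v\|^2$ and $\|v-\Pi v\|=o(1)\|v\|$. Hence
$$\langle J''(W)v,v\rangle=pQ(v,v)-(p-1)\|v\|^2\le-c\|v\|^2.$$
As $J''(W)$ is bounded, the same inequality holds for $\Pi v$, with a smaller $c$.

For $\phi=\phi_++\phi_-$ with $\phi_\pm\in X_\pm$, we obtain $\langle L\phi,\phi_+-\phi_-\rangle\ge c\|\phi\|^2$. So $\|L\phi\|\ge c\|\phi\|$. Being self-adjoint, $L$ is invertible. ∎

## 5. Existence

**Lemma 6.** *There is a $C^1$ map $\phi:\Lambda\to H_G$ with $\|\phi\|^2\le C\sigma^{n+1}$ such that $F=J(W+\phi)$ satisfies $F=J(W)+O(\sigma^{n+1})$. At every critical point of $F$ we have $J'(W+\phi)=0$.*

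*Proof.* For every $\varepsilon>0$,
$$\big||W+\phi|^{p-1}-|W|^{p-1}\big|\le\varepsilon|W|^{p-1}+C_\varepsilon|\phi|^{p-1}.$$
By Lemma 4 and the Sobolev inequality,
$$\|J''(W+\phi)-J''(W)\|\le C\varepsilon+C_\varepsilon\|\phi\|^{p-1}.$$
So there is $\rho_0>0$, depending only on $n$, such that the map
$$\phi\mapsto\phi-L^{-1}\Pi J'(W+\phi)$$
is $\frac12$-Lipschitz on the ball $\|\phi\|\le\rho_0$ of $X$. It moves $0$ by at most $C\|J'(W)\|=o(1)$. It therefore has a unique fixed point $\phi$ in this ball, and $\|\phi\|\le C\|J'(W)\|$.

The implicit function theorem, applied on $H_G$ to the equation $\Pi J'(W+\Pi\phi)+\phi-\Pi\phi=0$, shows that $\phi$ is $C^1$ in $(\lambda,\tau)$. Since $J''(W+\cdot)$ is uniformly bounded on the ball, Taylor's formula gives $|F-J(W)|\le C\|J'(W)\|^2$. Both estimates now follow from Lemma 3.

By construction, $J'(W+\phi)=c_1Z_1+c_2Z_2$ for some numbers $c_1,c_2$. Differentiating the relations $\langle Z_{a'},\phi\rangle=0$, we find
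$$\partial_aF=\sum_{a'=1}^2c_{a'}\big(\langle Z_{a'},Z_a\rangle-\langle\partial_aZ_{a'},\phi\rangle\big).$$
By (10) and almost orthogonality, the matrix in parentheses has diagonal entries $\asymp N$ and off-diagonal entries $o(N)$. So it is invertible, and $\nabla F=0$ forces $c_1=c_2=0$. ∎

We now find a critical point of $F$, using $(\beta,t)$ with $t=\tau/\sigma$ as coordinates on $\Lambda$. Put
$$h(t)=\sigma^{-2}\ln\frac{S(t\sigma)}{S(\sigma)}.$$
Recall that $N/S\asymp\sigma^{n-1}$. For $\frac12\le\beta\le\frac32$, Lemmas 3 and 6 give
$$\Psi(\beta,t):=\ln\Big[\frac{2S(\sigma)}{c_0N}\Big(F-\frac{(N+1)\omega}n\Big)\Big]=\ln\big(\beta(2-\beta)\big)-\sigma^2h(t)+\sigma^2g(\beta,t),\tag{11}$$
where $|g|\le C_1$. The constant $C_1$ depends only on $n$, and works on the whole range $1/k<t\sigma<1/2$.

On that range, Lemma 1 gives $ct-Ct^{2-n}\le h'(t)\le Ct-ct^{2-n}$. Since $h(1)=0$ and $n\ge3$, integration yields
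$$h(t)\ge c\ln(1/t)-C\quad(t\le1),\qquad h(t)\ge ct^2-C\quad(t\ge1).$$
Fix $\eta\in(0,1)$, depending only on $n$, so small that these lower bounds exceed $2C_1$ at $t=\eta$ and $t=\eta^{-1}$ respectively. For large $k$, the rectangle $[\frac12,\frac32]\times[\eta,\eta^{-1}]$ lies in $\Lambda$, because $\sigma\to0$ and $k\sigma\to\infty$. On its boundary, (11) gives:

- if $\beta\in\{\frac12,\frac32\}$, then $\Psi(\beta,t)-\Psi(1,t)\le\ln\frac34+2C_1\sigma^2<0$;
- if $t\in\{\eta,\eta^{-1}\}$, then $\Psi(\beta,t)-\Psi(\beta,1)\le\sigma^2\big(2C_1-h(t)\big)<0$.

So the maximum of $\Psi$ over the rectangle is attained at an interior point. This is a critical point of $F$, and we fix it from now on.

By Lemma 6, $v=W+\phi$ is a critical point of $J$. Thus $u=\hat v=\hat W+\varphi$ solves (1), where $\varphi=\hat\phi$ satisfies $\|\nabla\varphi\|_2^2\le C\sigma^{n+1}$. By (5), $\ell=k\lambda^m\sigma^{1-n}\asymp1$. After decreasing $\eta$, both $\ell$ and $t$ lie in $(\eta,\eta^{-1})$.

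## 6. The uniform bound and the rank

### The uniform bound

By regularity, $v\in C^2(\mathbb S^n)$. So $\varphi$ is bounded and of class $C^2$. Put $K=\lambda^{-m}+\|\varphi\|_\infty$. Since $V\le b+C\le C\lambda^{-m}$, we have $|u|\le CK$ and $|\Delta\hat W|\le CK^p$. Hence $|\Delta\varphi|\le CK^p$.

For each $y\in\mathbb R^n$, the functions $\pm\varphi+CK^p|\cdot-y|^2$ are therefore subharmonic. The mean value inequality on a ball of radius $\rho$, followed by Hölder's inequality, gives
$$|\varphi(y)|\le C\rho^{-m}\|\varphi\|_q+CK^p\rho^2.$$
Take $\rho=\varepsilon K^{-1/m}$ with $\varepsilon>0$. Since $p-2/m=1$,
$$\|\varphi\|_\infty\le CK\big(\varepsilon^{-m}\|\varphi\|_q+\varepsilon^2\big).$$
Here $\|\varphi\|_q=o(1)$ and $\varepsilon$ is arbitrary. Thus $\|\varphi\|_\infty=o(K)$, that is, $\lambda^m\|\varphi\|_\infty\to0$.

On the closed caps $\overline{D_i}$, the conformal factor $U=(1-x_{n+1})^m$ is $\asymp1$, so $\phi=o(\lambda^{-m})$ there. Also $B_i(P_i)\ge\lambda^{-m}$, while $V\le C$ on $\partial D_i$ by (4), (5) and Lemma 2(a). Hence
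$$v(P_i)\le-\tfrac12\lambda^{-m}<\min_{\partial D_i}v.\tag{12}$$
Since $\int v=\omega+o(1)>0$, the solution changes sign.

### The rank

The functions (2) are $\Xi\cdot\nabla u+\frac1q(\operatorname{div}\Xi)u$, where $\Xi$ runs over a basis of the conformal vector fields of $\mathbb R^n$. This expression is covariant under $v\mapsto\hat v$, because $U^q$ is the Jacobian of $y\mapsto x(y)$. On $\mathbb S^n$ the conformal fields are
$$\Xi(x)=Mx+w-(w\cdot x)x,\qquad M\in\mathfrak{so}(n+1),\quad w\in\mathbb R^{n+1}.$$
So the rank equals $\frac{(n+1)(n+2)}2-\dim\mathfrak h$, where $\mathfrak h$ is the space of these fields that satisfy
$$\Xi\cdot\nabla v+\tfrac1q(\operatorname{div}\Xi)\,v=0.$$
By symmetry, $\mathfrak h$ contains the copy of $\mathfrak{so}(n-2)$ acting on $(x_4,\dots,x_{n+1})$. We show that it contains nothing else.

Let $\Xi\in\mathfrak h$. Then $\operatorname{div}(|v|^q\Xi)=0$. Testing against $w\cdot x$ gives
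$$\int|v|^q\big(w\cdot Mx+|w|^2-(w\cdot x)^2\big)=0.$$
The vector $\int|v|^qx$ is fixed by $G$, so the first term integrates to zero. If $w\ne0$, then $|w|^2-(w\cdot x)^2>0$ almost everywhere, a contradiction. So $w=0$, and $v$ is invariant under the rotations $e^{\theta M}$, $\theta\in\mathbb R$.

Let $\kappa=\operatorname{diag}(\mathrm{Id}_3,-\mathrm{Id}_{n-2})\in G$. Both matrices $M\pm\kappa M\kappa$ belong to $\mathfrak h$, so we may assume $\kappa M\kappa=\pm M$. Then the orthogonal projection $\Theta$ onto $(\ker M)^\perp$ commutes with $\kappa$. It therefore restricts to an orthogonal projection of $\mathbb R^3=\operatorname{span}\{e_1,e_2,e_3\}$.

By (12), the curve $e^{\theta M}P_i$ never leaves $D_i$. Since $M$ is skew-symmetric, the averages of this curve over long intervals converge to $P_i-\Theta P_i$. Hence $|\Theta P_i|\le1/k$ for every $i$.

The mean of the upper ring is $\tau e_3$, so $|\Theta e_3|\le1/(k\tau)$. Each of $e_1,e_2$ lies within $C\tau$ of some $P_i$, so $|\Theta e_1|+|\Theta e_2|\le C\tau$. These bounds do not depend on $M$ and tend to zero. Thus, for large $k$, the projection $\Theta|_{\mathbb R^3}$ has norm less than $1$, and so it vanishes. This means $M|_{\mathbb R^3}=0$, that is, $M\in\mathfrak{so}(n-2)$.

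The rank is therefore
$$\frac{(n+1)(n+2)}2-\frac{(n-2)(n-3)}2=4n-2.$$
For $n=3$ it equals $10$, the maximal value. This completes the proof of the Theorem. ∎
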